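\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\ce}{ce}
\DeclareMathOperator{\co}{co}

\begin{document}
\title{Near-optimal repair: Diagonal MDS codes need node size exponential in $1/\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
High-rate MDS codes that meet the cut-set bound on the repair bandwidth have nodes of exponential size. If the bandwidth may exceed the bound by a factor of $1+\eps$, the known constructions replace exponential dependence on the length by exponential dependence on $1/\eps$. It is not known whether this is necessary, because the lower bounds for optimal repair rely on subspaces being aligned exactly.

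As our main result, we show that it is necessary for all \emph{diagonal} codes, i.e., codes that split into scalar MDS codes over some extension field. This class contains all scalar codes, including Reed-Solomon codes, and the cooperative codes of Ye and Barg. For a fixed number of parity nodes, any diagonal code of length $n$ that repairs $h$ nodes from $d>k$ helpers with bandwidth within a factor of $1+\eps$ of the cut-set bound has sub-packetization $l\ge\exp(\Omega(\min\{n,1/\eps\}))$. The bound holds over every field, for both centralized and cooperative repair, for arbitrary linear repair schemes, and even for the bandwidth averaged over failures.

We also give matching codes for all $h$ and $d$. Thus, within this class, the tradeoff between average bandwidth and node size is $\log l=\Theta(\min\{n,1/\eps\})$. The converse rests on a Pl\"unnecke-type inequality and a weighted triangle inequality for products of subspaces. For linear codes that are not diagonal the question remains open.
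\end{abstract}

\section{Introduction}
\subsection{Repair bandwidth and node size}
An $(n,k,l)$ MDS array code stores a file on $n$ nodes, each holding $l$ symbols of a finite field $F$, so that any $k$ nodes determine the file. We write $r=n-k$ and call $l$ the sub-packetization, or node size. When $h$ nodes fail, they are rebuilt from $d$ surviving \emph{helper} nodes. In \emph{centralized} repair this is done in one location. In \emph{cooperative} repair each failed node collects its own data, and the traffic between the failed nodes is counted as well. In both models the bandwidth obeys a cut-set bound \cite{Dimakis,Cadambe,Shum,YB19}.

Ye and Barg \cite{YB19} showed that the cooperative bound is attainable for all admissible parameters. Their codes have a simple form: every row of the array is a generalized Reed-Solomon (RS) codeword. For fixed $r$ their node size is $\exp(\Theta(n^h))$, and they asked how much of this is unavoidable. Ye \cite{Ye20} reduced it to $\exp(O(n))$. Exponential size is necessary for optimal linear repair of a single node \cite{AG}.

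For a storage system it matters little whether the bound is met exactly, so the natural next question is what node size is needed to come \emph{close} to it. The tradeoff between bandwidth and node size is Open Problem 9 of the survey \cite{Survey}. Codes with bandwidth within a factor of $1+\eps$ of the optimum were constructed in \cite{GR,RTGE,GJ,RRT}, and for cooperative repair of two nodes in \cite{DL}. For long codes, all of these have node size at least exponential in $1/\eps$.

The known converse results do not explain this. The bounds of \cite{TWB,GTC,AG,TYB} assume equality in the cut-set bound. The bounds of \cite{GW,LW,ZLH} apply at any bandwidth, but they exploit the size of the field, and their gain over the cut-set bound disappears for large fields. We know of no published bound for arbitrary linear repair that is superpolynomial in $1/\eps$, even for codes of the form used in \cite{YB19}. Here we prove an exponential bound for all codes of this form.

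\subsection{Formal statement of the problem}
All codes are $F$-linear. A codeword is written as $(C_1,\dots,C_n)$, where $C_i=(c_{i,1},\dots,c_{i,l})^T$, and $[n]:=\{1,\dots,n\}$.

\begin{definition}[Diagonal codes]
An array code is \emph{interleaved} if it consists of all arrays whose $a$th row $(c_{1,a},\dots,c_{n,a})$ belongs to a scalar linear code $\cC_a$ for every $a\in[l]$. The codes $\cC_a$ may be different. A code over $F$ is \emph{diagonal} if its span over some extension field $E$ becomes interleaved after a change of basis in each node.
\end{definition}

A code is diagonal whenever it has a parity-check matrix whose $l\times l$ blocks commute and are diagonalizable over the algebraic closure of $F$, since such blocks can be diagonalized simultaneously. The following are examples:
\begin{enumerate}
\item codes with diagonal coding matrices, such as the codes of \cite{YB19,Ye20}, the first family of \cite{YB17}, and the Hadamard design codes \cite{PDC};
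\item all scalar linear codes over $\mathbb F_{q^l}$ viewed as array codes over $\mathbb F_q$, in particular RS codes with arbitrary evaluation points;
\item codes linear over $\mathbb F_2[x]/(1+x+\dots+x^{p-1})$ for an odd prime $p$, such as the codes of \cite{BR}.
\end{enumerate}

Throughout, $\cF$ and $\cR$ are disjoint sets of $h$ failed nodes and $d$ helpers, where $1\le h\le n-d$ and $d>k$. We put
$$
s:=d+1-k,\qquad m:=d+h-k,\qquad \theta:=\frac{d-k}{m}=1-\frac hm .
$$
Note that $h<m\le r$, so $\theta\ge1/r$.

\begin{definition}[Linear repair]
In a linear centralized scheme each helper $i\in\cR$ sends $\beta_i$ linear functions of $C_i$, and these symbols together determine $(C_j,j\in\cF)$. In a linear cooperative scheme each helper sends linear functions of its contents to each failed node. The failed nodes then exchange data, after which each of them must know its own contents. We write $N_{\ce}(\cF,\cR)$ and $N_{\co}(\cF,\cR)$ for the smallest total number of symbols transmitted in a scheme of each kind.
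\end{definition}

The functions may depend on $\cF$, $\cR$ and the helper. Different helpers may send different amounts, and there is no limit on the number of symbols a helper reads.

\begin{theorem}[Cut-set bound \cite{Dimakis,Cadambe,Shum,YB19}]\label{thm:cut}
For every $(n,k,l)$ MDS array code,
$$
N_{\ce}(\cF,\cR)\ge\frac{hdl}{m},\qquad N_{\co}(\cF,\cR)\ge\frac{h(d+h-1)l}{m}.
$$
\end{theorem}

\begin{definition}[Excess]
A code has \emph{average excess at most $\eps$} in one of the two models if the mean of $N_{\ce}$, respectively $N_{\co}$, over all pairs $(\cF,\cR)$ is at most $1+\eps$ times the corresponding bound in Theorem~\ref{thm:cut}. It has \emph{maximum excess at most $\eps$} if this holds for every pair.
\end{definition}

Our main result is the following. We use the convention $1/0=\infty$.

\begin{theorem}[Lower bound]\label{thm:main}
Let $\cC$ be a diagonal $(n,k,l)$ MDS code with average excess at most $\eps$ under centralized repair. Then
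\begin{equation}\label{eq:main}
\ln l\ \ge\ \frac{\theta}{4}\left\lfloor\min\Big\{\frac{k-1}{h},\ \frac{\theta^2}{36\,h\,m^2\,\eps}\Big\}\right\rfloor .
\end{equation}
If $\cC$ has average excess at most $\eps$ under cooperative repair, then \eqref{eq:main} holds with $\eps$ replaced by $\eps+(1+\eps)(h-1)/d$.
\end{theorem}

For example, for one failed node and $d=n-1$ the bound gives
$$
\ln l\ge\frac18\Big\lfloor\min\Big\{k-1,\frac1{144r^2\eps}\Big\}\Big\rfloor .
$$
We have not optimized the constants. The next theorem shows that the dependence on $n$ and $\eps$ is right.

\begin{theorem}[Construction]\label{thm:con}
Let $|F|\ge sn$, $0<\eps\le1$, and $t=\lceil 2r^3/\eps\rceil$. There are interleaved $(n,k,l)$ MDS codes over $F$ with the following parameters, in both repair models:
\begin{enumerate}
\item[(a)] average excess at most $\eps$ and $l=m\,s^{\min\{n,t\}}$;
\item[(b)] maximum excess at most $\eps$ and $l=(\lfloor2r^3\eps^{-2}\ln n\rfloor+1)\,m\,s^{t}$.
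\end{enumerate}
When $t\ge n$, the code in \textup{(a)} meets the cut-set bounds with equality.
\end{theorem}

\begin{corollary}[The tradeoff]\label{cor}
Fix $r\ge2$. Let $n$ be sufficiently large and $\eps\ge0$ sufficiently small in terms of $r$. For all admissible $h,d$ and in either repair model, the smallest node size of a diagonal $(n,n-r)$ MDS code with average excess at most $\eps$ satisfies
$$
\log l=\Theta_r(\min\{n,1/\eps\}).
$$
The same is true for the maximum excess when $\eps\le1/\ln\ln n$.
\end{corollary}

This is immediate from Theorems~\ref{thm:main} and~\ref{thm:con}, because $h,m,s\le r$, $\theta\ge1/r$, and $d,k\ge n-r$. In particular, long diagonal codes with node size $l$ exceed the cut-set bound by a factor of $1+\Omega_r(1/\log l)$, however large the field is.

Let us explain informally what has to be overcome. A repair scheme for node $j$ gives a subspace $X_j$ that is preserved by the coding matrices of the other nodes and moved by those of node $j$. Under optimal repair, \emph{all products} of the other matrices preserve $X_j$ as well. One deduces that a suitable space of matrices changes its dimension by a constant factor with every node \cite{GTC,AG}. Under near-optimal repair, $X_j$ is preserved only up to about $\eps l$ dimensions, and this causes two difficulties.

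First, $t$ nodes give exponentially many products, and their errors may fill the whole space once $t$ is of order $\log(1/\eps)$. We show that, after a slight shrinking of $X_j$, the \emph{joint} error of all the products stays small until $t$ is of order $1/\eps$.

Second, the dimension of a space of matrices may be due almost entirely to a few rows, and these may be the rows where the errors occur. We replace it with an \emph{effective dimension} that gives equal weight to all the rows, and we show that this quantity grows by a constant factor with every node.

The proof uses several earlier ideas. The passage from repair schemes to subspaces is a robust form of the interference alignment argument in \cite{TWB,GTC}, and \cite{TWB} contains an exponential bound for diagonal codes when $\eps=0$. Lemma~\ref{lem:pet} adapts Petridis's proof of the Pl\"unnecke inequality \cite{Pet}; linear versions of such inequalities were studied by Lecouvey \cite{Lec}. Lemma~\ref{lem:tri} is modeled on Ruzsa's triangle inequality for sumsets \cite{Ruzsa}. Approximate alignment under generic diagonal matrices was studied for interference channels by Li and \"Ozg\"ur \cite{LO}, whereas here the matrices are chosen by the code designer. Theorem~\ref{thm:con} is included to show tightness. It combines the cooperative scheme of \cite{Ye20} with the idea, from \cite{GR,RTGE}, of letting many nodes share one digit of the row index.

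\subsection{Organization of this paper}
In Section~\ref{sec:red} we convert a code with small excess into a family of almost invariant subspaces. Section~\ref{sec:tech} contains a technical lemma and uses it to resolve the first difficulty above. In Section~\ref{sec:dim} we use the same lemma to resolve the second. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:con} in Section~\ref{sec:con}.

\subsection{Future directions}
\begin{enumerate}
\item We expect an exponential bound to hold for all linear MDS codes, but we have not been able to prove it. Commutativity is used in an essential way in Lemma~\ref{lem:pet}, and diagonalizability in Lemma~\ref{lem:tri}. Our result shows that any family of long codes with fixed $r$ and node size subexponential in $1/\eps$ must be non-diagonal.
\item The exponents in Theorems~\ref{thm:main} and~\ref{thm:con} differ by a factor polynomial in $r$. The correct dependence on $r$ is not determined here.
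\item Is the factor $\ln n$ in Theorem~\ref{thm:con}(b) needed for cooperative repair?
\end{enumerate}

\section{From repair schemes to almost invariant subspaces}\label{sec:red}
Enlarging $E$ if necessary, we assume that it is infinite. We regard $E^l$ as a commutative algebra under coordinatewise multiplication. Its unit is the all-ones vector $\one$, and $\one_B$ denotes the indicator vector of $B\subseteq[l]$. For subspaces $X,Y\subseteq E^l$, we write $XY$ for the span of all products $xy$ with $x\in X$, $y\in Y$. This operation is commutative and associative, and $X\subseteq XY$ whenever $\one\in Y$.

\begin{lemma}\label{lem:red}
Let $\cC$ be a diagonal MDS code with average excess at most $\eps$ under centralized repair, and let $1\le t\le(k-1)/h$ be an integer. There are random subspaces $Q_1,\dots,Q_t,X_1,\dots,X_t$ of $E^l$, defined on a finite probability space, such that for all distinct $u,v\in[t]$
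\begin{gather}
\one\in Q_u,\qquad\dim Q_u\le m,\qquad Q_uX_u=E^l,\label{eq:a}\\
\Ex\dim X_u\le(1-\theta+2h\eps)\,l,\label{eq:b}\\
\Ex[\dim Q_vX_u-\dim X_u]\le hm\eps\, l.\label{eq:c}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Group the pairs $(\cF,\cR)$ according to their union. For at least one union the mean bandwidth is at most $(1+\eps)hdl/m$. Puncture the code to this set of nodes. We may therefore assume that $n=d+h$, that there are $m$ parity nodes, and that $\cR$ is the complement of $\cF$.

Fix a best linear scheme for each $\cF$. Each of the $hl$ lost symbols is a linear combination of the transmitted symbols, and each such relation is a dual codeword. Let $N_\cF$ be the span of these dual codewords, and let $\pi_i$ be the projection on node $i$. Then $\dim N_\cF=hl$, the projection $\pi_j(N_\cF)$ is the whole space for $j\in\cF$, and $b_i:=\dim\pi_i(N_\cF)\le\beta_i$ for $i\in\cR$. Extension of scalars and changes of bases preserve these properties, so we may assume that $\cC$ is an interleaved code over $E$. If $\cF$ is uniformly random and $i$ is uniformly random outside $\cF$, then
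\begin{equation}\label{eq:mean}
\Ex\, b_i\le(1+\eps)hl/m .
\end{equation}

Every row code is MDS, so its dual is an MDS code of dimension $m$. Fix a set $\cP$ of $m$ nodes and a node $o\notin\cP$. For $i\notin\cP$ there are vectors $\lambda_{i,p}\in E^l$ such that every dual codeword $(y_1,\dots,y_n)$ satisfies
$$
y_i=\sum_{p\in\cP}\lambda_{i,p}\,y_p .
$$
The $\lambda_{i,p}$ have no zero coordinates, since a nonzero dual row cannot vanish at $m$ nodes. Put $q_{i,p}:=\lambda_{i,p}\lambda_{o,p}^{-1}$. Let $Q(i)$ be the span of the vectors $q_{i,p}$, $p\in\cP$, multiplied by the inverse of one of them. Then $\one\in Q(i)$ and $\dim Q(i)\le m$. This space does not depend on the failed set.

Now let $\cF$ be disjoint from $\cP\cup\{o\}$, and define
$$
Y_p:=\lambda_{o,p}\,\pi_p(N_\cF),\qquad X(\cF):=\sum_{p\in\cP}Y_p,\qquad x:=\dim X(\cF).
$$
A dual codeword is determined by its values on $\cP$. Hence $N_\cF$ embeds in $\bigoplus_{p\in\cP}\pi_p(N_\cF)$, with codimension
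$$
e:=\sum_{p\in\cP}b_p-hl .
$$
For $i\notin\cP$, the map $(y_p)\mapsto\sum_p\lambda_{i,p}y_p$ sends this direct sum onto $\sum_pq_{i,p}Y_p$ and sends $N_\cF$ onto $\pi_i(N_\cF)$. Therefore
\begin{equation}\label{eq:img}
\pi_i(N_\cF)\subseteq\sum_pq_{i,p}Y_p,\qquad\dim\sum_pq_{i,p}Y_p\le\dim\pi_i(N_\cF)+e .
\end{equation}
For $j\in\cF$, the inclusion gives $Q(j)X(\cF)=E^l$. For $i=o$, the inequality gives $x\le b_o+e$. Finally, $Y_p$ has codimension $x-b_p$ in $X(\cF)$, so for a helper $i\notin\cP$ we obtain
\begin{equation}\label{eq:bd}
\dim Q(i)X(\cF)\le b_i+e+\sum_{p\in\cP}(x-b_p)=b_i+mx-hl .
\end{equation}

Order the nodes uniformly at random. Let $\cP$ be the first $m$ of them and $o$ the next one. Let $\cF_1,\dots,\cF_t$ be the following $t$ blocks of $h$ nodes; there is room for them because $m+1+th\le m+k=n$. Let $j_u$ be the first node of $\cF_u$, and put
$$
Q_u:=Q(j_u),\qquad X_u:=X(\cF_u).
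$$
Then \eqref{eq:a} holds. The set $\cF_u$ is uniformly random. Given $\cF_u$, each of the first $m+1$ nodes, and each $j_v$ with $v\ne u$, is uniformly distributed outside $\cF_u$. By \eqref{eq:mean}, $\Ex\,e\le\eps hl$, and so
$$
\Ex\,x\le\frac{hl}{m}\big(1+(m+1)\eps\big).
$$
This implies \eqref{eq:b}. By \eqref{eq:bd},
$$
\Ex[\dim Q_vX_u-\dim X_u]\le\frac{hl}{m}\Big(1+\eps+(m-1)\big(1+(m+1)\eps\big)-m\Big)=hm\eps\,l ,
$$
which is \eqref{eq:c}.
\end{IEEEproof}

\section{A technical lemma}\label{sec:tech}
Call a function $\varphi$ on the subspaces of $E^l$ a \emph{size function} if it is a finite sum
$$
\varphi(Y)=\sum_i\gamma_i\dim(YR_i),
$$
where the $R_i$ are fixed subspaces and $\gamma_i\ge0$. A size function takes finitely many values. The following lemma will be applied to two different size functions.

\begin{lemma}\label{lem:pet}
Let $\varphi$ be a size function, let $A_0\subseteq A_1$ be subspaces, and let $K$ be a real number. Suppose that
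\begin{equation}\label{eq:hyp}
\varphi(A_1)-\varphi(A)\le K(\dim A_1-\dim A)\qquad\text{whenever }A_0\subseteq A\subseteq A_1 .
\end{equation}
Then for every subspace $C$,
$$
\varphi(CA_1)-\varphi(CA_0)\le K(\dim CA_1-\dim CA_0).
$$
\end{lemma}
\begin{IEEEproof}
Let $c_1,\dots,c_z$ be a basis of $C$. Put $Z_0:=CA_0$ and $Z_v:=Z_{v-1}+c_vA_1$, so that $Z_z=CA_1$. Let
$$
B_v:=\{a\in A_1:\ c_va\in Z_{v-1}\}.
$$
Then $A_0\subseteq B_v\subseteq A_1$ and $\dim Z_v-\dim Z_{v-1}=\dim A_1-\dim B_v$.

For any subspace $R$ we have $Z_vR=Z_{v-1}R+c_vA_1R$ and $c_vB_vR\subseteq Z_{v-1}R$. Hence multiplication by $c_v$ induces a surjection
$$
A_1R/B_vR\longrightarrow Z_vR/Z_{v-1}R .
$$
It follows that
$$
\varphi(Z_v)-\varphi(Z_{v-1})\le\varphi(A_1)-\varphi(B_v)\le K(\dim Z_v-\dim Z_{v-1}).
$$
Summing over $v$ completes the proof.
\end{IEEEproof}

Our first application says that an almost invariant subspace contains a large subspace, all of whose multiples are almost invariant. The bound does not depend on the dimension of the multiplier.

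\begin{lemma}\label{lem:plu}
Let $Q_v$, $v\in J$, be finitely many subspaces containing $\one$, and put
$$
\partial(Y):=\sum_{v\in J}(\dim Q_vY-\dim Y).
$$
For every subspace $X$ and every $\kappa>0$ there is a subspace $X'\subseteq X$ such that
$$
\dim X-\dim X'\le\frac{\partial(X)}{\kappa}\qquad\text{and}\qquad\partial(CX')\le\kappa\, l\quad\text{for every subspace }C .
$$
\end{lemma}
\begin{IEEEproof}
Choose $X'\subseteq X$ minimizing $\partial(X')-\kappa\dim X'$. Comparing $X'$ with $X$ and using $\partial(X')\ge0$, we obtain the first claim. Comparing $X'$ with its subspaces, we see that \eqref{eq:hyp} holds with
$$
\varphi(Y)=\sum_{v\in J}\dim YQ_v,\qquad A_0=0,\qquad A_1=X',\qquad K=|J|+\kappa .
$$
By Lemma~\ref{lem:pet}, $\partial(CX')\le\kappa\dim CX'\le\kappa l$.
\end{IEEEproof}

\section{The effective dimension of a subspace}\label{sec:dim}
For a weight vector $w=(w_1,\dots,w_l)$ with positive real entries, let $G(w)$ be the geometric mean of its entries. For a subspace $P\subseteq E^l$ define
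$$
\rho_w(P):=\int_0^\infty\dim\big(P\,\one_{\{a:\,w_a>y\}}\big)\,dy .
$$
Equivalently, $\rho_w(P)$ is the largest total weight of an information set of $P$, although we will use only the integral formula.

\begin{definition}
The \emph{effective dimension} of a subspace $P$ containing $\one$ is
$$
\mu(P):=\inf_w\frac{\rho_w(P)}{G(w)} .
$$
\end{definition}
Since $\one\in P$, we have $\rho_w(P)\ge\max_aw_a\ge G(w)$. Taking all weights equal gives an upper bound, and so
\begin{equation}\label{eq:range}
1\le\mu(P)\le\dim P\le l .
\end{equation}
As an example, let $P$ consist of all vectors that are constant on the blocks of a partition of $[l]$. Then $\ln\mu(P)$ is the entropy of the partition, whereas $\dim P$ is the number of blocks. Blocks that together cover few coordinates have little effect on $\mu$.

The next lemma is the core of the proof. It says that if some subspace $X$ is expanded much more by $Q$ than by $P$, then multiplication by $Q$ increases the effective dimension of $P$.

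\begin{lemma}[Triangle inequality]\label{lem:tri}
Let $P,Q,X$ be subspaces of $E^l$ with $\one\in P$ and $\one\in Q$. Then
$$
\ln\mu(PQ)\ \ge\ \ln\mu(P)+\frac{\dim QX-\dim PX}{l}.
$$
\end{lemma}
\begin{IEEEproof}
Fix a weight vector $w$. We will construct a weight vector $w'$ such that
\begin{equation}\label{eq:goal}
\rho_{w'}(P)\le\rho_w(PQ)\qquad\text{and}\qquad\sum_{a=1}^l\ln\frac{w'_a}{w_a}\ge\dim QX-\dim PX .
\end{equation}
These inequalities give
$$
\frac{\rho_w(PQ)}{G(w)}\ge\frac{\rho_{w'}(P)}{G(w')}\exp\Big(\frac{\dim QX-\dim PX}{l}\Big),
$$
and the lemma follows by taking the infimum over $w$.

\emph{Definition of $w'$.} The function $\varphi(Y):=\rho_w(YQ)$ is a size function. Construct a chain $0=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_z=P$ as follows. Given $P_{u-1}\neq P$, choose $P_u$ with $P_{u-1}\subsetneq P_u\subseteq P$ so as to minimize
$$
K_u:=\frac{\varphi(P_u)-\varphi(P_{u-1})}{\dim P_u-\dim P_{u-1}} .
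$$
The space $P_{u+1}$ was a candidate at step $u$, and its ratio is a weighted average of $K_u$ and $K_{u+1}$. Hence $0\le K_1\le\dots\le K_z$. Minimality also implies that
\begin{equation}\label{eq:min}
\varphi(P_u)-\varphi(A)\le K_u(\dim P_u-\dim A)\qquad\text{whenever }P_{u-1}\subseteq A\subseteq P_u .
\end{equation}
Let $\Pi_u$ be the set of coordinates on which $P_{u-1}$ vanishes identically and $P_u$ does not. These sets, some of which may be empty, partition $[l]$ because $\one\in P$. Define
$$
w'_a:=K_u\qquad\text{for }a\in\Pi_u .
$$

\emph{The weights do not decrease.} Let $a\in\Pi_u$ and $A:=\{p\in P_u:p_a=0\}$. This is a hyperplane of $P_u$ containing $P_{u-1}$. For every set $B$ we have $AQ\one_B\subseteq P_uQ\one_B$. If $a\in B$, the inclusion is strict, since only the larger space has a vector that is nonzero at $a$. Integrating over the sets $B=\{a':w_{a'}>y\}$ gives $\varphi(P_u)-\varphi(A)\ge w_a$. By \eqref{eq:min},
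\begin{equation}\label{eq:up}
w'_a\ge w_a>0\qquad\text{for all }a\in[l].
\end{equation}

\emph{The first inequality in \eqref{eq:goal}.} Fix $y\ge0$. If $K_u\le y$, then $w'_a\le y$ on the support of $P_u$, so $P_u$ vanishes on $\{a:w'_a>y\}$. Therefore
$$
\dim\big(P\,\one_{\{a:\,w'_a>y\}}\big)\le\sum_{u:\,K_u>y}(\dim P_u-\dim P_{u-1}).
$$
Integrating over $y$, we obtain
$$
\rho_{w'}(P)\le\sum_uK_u(\dim P_u-\dim P_{u-1})=\varphi(P)=\rho_w(PQ).
$$

\emph{The second inequality in \eqref{eq:goal}.} Let $I$ be an information set of $QX$. Thus $|I|=\dim QX$, and the restriction of $QX$ to $I$ is all of $E^I$. Since $E$ is infinite, $P_u$ contains a vector $p$ that is nonzero at every coordinate of $\Pi_u$.

Fix $B\subseteq[l]$ and consider restriction to the coordinates in $B\cap I\cap\Pi_u$. This map is surjective on $XP_uQ\one_B$, because this space contains $p\,QX\one_B$. It vanishes on the subspace $XP_{u-1}Q\one_B$. Hence
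$$
\dim(XP_uQ\one_B)-\dim(XP_{u-1}Q\one_B)\ge|B\cap I\cap\Pi_u| .
$$
Integrate this over the sets $B=\{a:w_a>y\}$. Then apply Lemma~\ref{lem:pet} with $C=X$, $A_0=P_{u-1}$, $A_1=P_u$; its hypothesis is \eqref{eq:min}. We obtain
$$
\sum_{a\in I\cap\Pi_u}w_a\le\varphi(XP_u)-\varphi(XP_{u-1})\le K_u(\dim XP_u-\dim XP_{u-1}).
$$
For each nonempty $\Pi_u$ we have $K_u>0$ by \eqref{eq:up}. Dividing by $K_u$ and summing over these $u$ gives
$$
\sum_{a\in I}\frac{w_a}{w'_a}\le\dim PX .
$$
Now use \eqref{eq:up} for $a\notin I$, and the inequality $\ln\xi\ge1-1/\xi$ for $a\in I$:
$$
\sum_{a=1}^l\ln\frac{w'_a}{w_a}\ge\sum_{a\in I}\Big(1-\frac{w_a}{w'_a}\Big)\ge\dim QX-\dim PX .
$$
This proves \eqref{eq:goal}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We first combine Lemmas~\ref{lem:plu} and~\ref{lem:tri} into a statement about subspaces alone.

\begin{lemma}\label{lem:fam}
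Let $Q_1,\dots,Q_t,X_1,\dots,X_t$ be subspaces of $E^l$ satisfying \eqref{eq:a}. Put
$$
\bar x:=\frac1{tl}\sum_{u=1}^t\dim X_u,\qquad
\bar b:=\frac1{tl}\sum_{u=1}^t\sum_{v\ne u}(\dim Q_vX_u-\dim X_u).
$$
Then for every $\kappa>0$,
\begin{equation}\label{eq:fam}
\ln l\ge\frac t2\Big(1-\bar x-\kappa-\frac{m\bar b}{\kappa}\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
For each $u$, let $\partial_u$ be the function $\partial$ of Lemma~\ref{lem:plu} with $J=[t]\setminus\{u\}$. Let $X'_u\subseteq X_u$ be the subspace given by that lemma. Since $Q_uX_u=E^l$ and $\dim Q_u\le m$,
\begin{equation}\label{eq:large}
\dim Q_uX'_u\ge l-m(\dim X_u-\dim X'_u)\ge l-\frac{m\,\partial_u(X_u)}{\kappa}.
\end{equation}

Let $\sigma$ be a uniformly random permutation of $[t]$. Define
$$
P^{(0)}:=E\one,\qquad P^{(i)}:=P^{(i-1)}Q_{\sigma(i)} .
$$
Fix $i\le\lceil t/2\rceil$ and condition on $\sigma(i)=u$. Let $1\le j<i$. Given also $\sigma(1),\dots,\sigma(j-1)$, the index $\sigma(j)$ is uniform on a set of $t-j$ indices different from $u$. All the terms of $\partial_u$ are nonnegative. Hence the conditional expectation of $\dim P^{(j)}X'_u-\dim P^{(j-1)}X'_u$ is at most
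$$
\frac{\partial_u(P^{(j-1)}X'_u)}{t-j}\le\frac{\kappa l}{t-j}.
$$
Summing over $j<i$ and using $i-1\le t-i+1$, we obtain
\begin{equation}\label{eq:small}
\Ex\big[\dim P^{(i-1)}X'_u\ \big|\ \sigma(i)=u\big]\le\dim X_u+\kappa l .
\end{equation}

Apply Lemma~\ref{lem:tri} with $P=P^{(i-1)}$, $Q=Q_{\sigma(i)}$ and $X=X'_{\sigma(i)}$. Since $\sigma(i)$ is uniform on $[t]$, \eqref{eq:large} and \eqref{eq:small} give
$$
\Ex\big[\ln\mu(P^{(i)})-\ln\mu(P^{(i-1)})\big]\ge1-\bar x-\kappa-\frac{m\bar b}{\kappa}.
$$
Sum over $i=1,\dots,\lceil t/2\rceil$. By \eqref{eq:range}, the sum of the left-hand sides is at most $\ln l$. This proves \eqref{eq:fam} when its right-hand side is positive. Otherwise there is nothing to prove.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Consider centralized repair first. Let $t$ be the value of the floor in \eqref{eq:main}; we may assume that $t\ge1$. Apply Lemma~\ref{lem:fam} to each outcome of the random family in Lemma~\ref{lem:red}. The right-hand side of \eqref{eq:fam} is affine in $\bar x$ and $\bar b$, so we can take expectations. By \eqref{eq:b} and \eqref{eq:c},
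$$
\ln l\ge\frac t2\Big(\theta-2h\eps-\kappa-\frac{thm^2\eps}{\kappa}\Big).
$$
Take $\kappa=\theta/6$. By the choice of $t$ we have $thm^2\eps\le\theta^2/36$, so the last term in the parentheses is at most $\theta/6$. The same inequality implies that $2h\eps\le\theta/6$. Therefore $\ln l\ge\theta t/4$, as claimed.

In a cooperative scheme, the symbols sent by the helpers jointly determine all the failed nodes. Hence $N_{\ce}(\cF,\cR)\le N_{\co}(\cF,\cR)$. If the average cooperative excess is at most $\eps$, then the average centralized excess is at most
$$
(1+\eps)\frac{d+h-1}{d}-1=\eps+(1+\eps)\frac{h-1}{d},
$$
and the first part applies.
\end{IEEEproof}

\section{Codes with near-optimal cooperative repair}\label{sec:con}
\subsection{The code defined by a coloring}
Let $\lambda_{i,u}$, $i\in[n]$, $u\in\mathbb Z_s$, be $sn$ distinct elements of $F$, and let $\chi:[n]\to[t]$ be a coloring of the nodes. We index the rows by pairs $(b,a)$, where $b\in\{0,\dots,m-1\}$ is called the \emph{layer} and $a\in\mathbb Z_s^t$. Thus $l=ms^t$.

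\begin{definition}
The code $\cC_\chi$ is defined by the parity-check equations
\begin{equation}\label{eq:pc}
\sum_{i=1}^n\lambda_{i,a_{\chi(i)}}^{\,e}\,c_{i,b,a}=0,\qquad e=0,\dots,r-1,
\end{equation}
for all rows $(b,a)$.
\end{definition}
Each row is a generalized RS code of dimension $k$, so $\cC_\chi$ is an interleaved MDS code. When $t=n$ and $\chi$ is injective, it is the code of \cite{Ye20}.

Let $\cF=\{i_1,\dots,i_h\}$. Call the pair $(\cF,\cR)$ \emph{good} if, for every $v\in[h]$, all the nodes other than $i_v$ that have color $\chi(i_v)$ are helpers. Let $n_v$ be the number of helpers of this color, and define
$$
\Gamma_\chi(\cF,\cR):=\begin{cases}1+\dfrac{s-1}{hd}\displaystyle\sum_{v=1}^hn_v&\text{if the pair is good,}\\[2mm] m&\text{otherwise.}\end{cases}
$$
In both cases $1\le\Gamma_\chi\le m$.

\begin{lemma}\label{lem:rep}
In both repair models, $\cC_\chi$ repairs $\cF$ from $\cR$ with bandwidth at most $\Gamma_\chi(\cF,\cR)$ times the cut-set bound.
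\end{lemma}
\begin{IEEEproof}
If the pair is not good, each failed node downloads the entire contents of $k$ helpers. The total $hkl$ is at most $m$ times either bound.

Suppose that the pair is good. For $v\in[h]$, $a\in\mathbb Z_s^t$ and $u\in\{0,\dots,s-1\}$, let $a(v,u)$ be obtained from $a$ by adding $u$ to the digit in position $\chi(i_v)$. Put $b(v,u):=u$ for $u\le s-2$ and $b(v,s-1):=s-2+v$. Define
$$
\nu_i^{(v,a)}:=\sum_{u=0}^{s-1}c_{i,b(v,u),a(v,u)} .
$$

In the first round, for every $a$, node $i_v$ receives the sum $\nu_i^{(v,a)}$ from each helper whose color is not $\chi(i_v)$. From each helper of color $\chi(i_v)$ it receives the $s$ summands. Add the equations \eqref{eq:pc} for the rows $(b(v,u),a(v,u))$, $u=0,\dots,s-1$. A node $i$ whose color is not $\chi(i_v)$ has the same coefficient in all these rows, so it enters only through $\nu_i^{(v,a)}$. The unknowns in the resulting $r$ equations are the $s$ symbols of node $i_v$ and the sums $\nu_i^{(v,a)}$ of the other $n-d-1$ nodes outside $\cR$. There are $s+n-d-1=r$ of them, and their coefficients form a Vandermonde matrix on distinct elements. Hence node $i_v$ finds all of them. As $a$ varies, it learns its own layers $0,\dots,s-2$ and $s-2+v$.

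In the second round, node $i_v$ sends the $s^t$ sums $\nu_j^{(v,a)}$ to each other failed node $j$. Node $j$ already knows its layers $0,\dots,s-2$, so these sums give it layer $s-2+v$. After this round every failed node knows all of its $s-1+h=m$ layers.

The first round uses $hds^t+(s-1)s^t\sum_vn_v$ symbols, and it suffices for centralized repair. The second round uses $h(h-1)s^t$ symbols. Since $l/m=s^t$, the lemma follows.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:con}}
If $t\ge n$, use an injective coloring with $n$ colors. Every pair is then good and every $n_v$ is zero, so the cut-set bounds are met with equality.

In general, choose the colors independently and uniformly from $[t]$. A fixed pair $(\cF,\cR)$ fails to be good with probability at most $h(n-d-1)/t$, and $\Ex\,n_v=d/t$. Since $s-1$, $m-1$ and $h$ are at most $r-1$, and $n-d-1\le r-2$, we have
$$
\Ex\,\Gamma_\chi(\cF,\cR)\le1+\frac{s-1}{t}+\frac{(m-1)h(n-d-1)}{t}\le1+\frac{r^3}{t}\le1+\frac\eps2 .
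$$
Averaging over the pairs, we find a coloring with average excess at most $\eps$. This proves (a).

For (b), take $M:=\lfloor2r^3\eps^{-2}\ln n\rfloor+1$ independent colorings and stack the corresponding codes. The result is an interleaved MDS code with $l=Mms^t$, and we repair its $M$ parts separately. By Hoeffding's inequality, for a fixed pair $(\cF,\cR)$, the mean of the $M$ values of $\Gamma_\chi$ exceeds $1+\eps$ with probability at most
$$
\exp\big(-M\eps^2/(2r^2)\big)<n^{-r}.
$$
There are at most $n^{n-d}\le n^r$ pairs, so some choice of the colorings works for all of them. This completes the proof.

\end{document}
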